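\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\etr}{etr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lancaster's problem for random matrices]{Lancaster's problem for Wishart and Gaussian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lancaster's problem asks for all the bivariate distributions that are diagonalized by the orthogonal polynomials of their margins. It is solved here, in every dimension, for the spectra of two real Wishart matrices with the same degrees of freedom, and for the Gaussian orthogonal ensemble. The extreme solutions are given by zonal polynomials evaluated at a semidefinite contraction. For unequal degrees of freedom, the analogous description is valid exactly when the shape parameters differ by an element of the Gindikin set. It is also shown that the classical theorem of Sarmanov and Bratoeva has no basis-free extension to vectors: the couplings of two standard normal vectors that preserve each Wiener chaos are all mixtures of Gaussian couplings if and only if one of the vectors has dimension one.
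\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1958, Henry Oliver Lancaster \cite{Lancaster} proposed to describe the dependence between two random variables through the correlations between orthogonal functions of each of them. The distributions for which these functions are polynomials now bear his name. They serve as models of dependence with prescribed margins, and they generate Markov chains whose spectrum is known exactly. The latter feature was used by Diaconis, Khare and Saloff-Coste \cite{DKS} to obtain sharp rates of convergence for Gibbs samplers.

Let $(f_k)$ and $(g_k)$ be complete systems of orthonormal polynomials for two probability distributions. A sequence $(\rho_k)$ is called a \emph{Lancaster sequence} if some random pair $(X,Y)$ with these margins satisfies, for all indices $j$ and $k$,
\begin{equation}\label{eq:Lancaster}
\EE\{f_j(X) g_k(Y)\} = \rho_k \, \delta_{jk}.
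\end{equation}
Informally, this means that $\sum_k \rho_k f_k(x) g_k(y)$ is nonnegative. \emph{Lancaster's problem} is to determine all such sequences. When the margins are equal, it is also known as the Markov sequence problem \cite{BakryHuet,BakryZribi}.

On the real line, the main cases were settled long ago. For standard normal margins, Sarmanov and Bratoeva \cite{SarmanovBratoeva} proved that the Lancaster sequences are the moment sequences of the probability measures on $[-1,1]$. In other words, \eqref{eq:Lancaster} characterizes the mixtures of standard bivariate normal distributions. For identical gamma margins, Sarmanov \cite{Sarmanov} and Griffiths \cite{Griffiths69} obtained the moment sequences on $[0,1]$, which correspond to mixtures of Kibble's distributions \cite{Kibble}. The beta case, for a wide range of parameters, rests on a theorem of Gasper \cite{Gasper}. Surveys are given by Koudou \cite{Koudou} and Letac \cite{Letac}.

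Much less is known when the margins are multivariate. Koudou and Pommeret \cite{KoudouPommeret} constructed examples in the multidimensional Meixner class, Griffiths and Span\`o \cite{GriffithsSpano} studied Dirichlet margins, and Bakry and Zribi \cite{BakryZribi} treated the deltoid model. Griffiths \cite{Griffiths16} obtained characterizations for multivariate Poisson, negative binomial and normal margins, relative to bases built from univariate and Krawtchouk polynomials.

The matrix analogs of the gamma and normal distributions are the Wishart distribution and the Gaussian orthogonal ensemble (GOE). Their spectra carry canonical orthogonal systems, namely the Laguerre and Hermite polynomials of matrix argument \cite{Herz,Constantine,BakerForrester}, which are indexed by partitions. Particular Lancaster sequences are classical in this setting. For instance, Constantine's extension of the Hille--Hardy formula \cite{Constantine} yields the geometric sequences. However, the set of all Lancaster sequences does not appear to have been determined for matrices of any size $p \geq 2$.

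Theorem~\ref{thm:1} below solves the problem for the spectra of two identically distributed Wishart matrices. The solutions form a simplex whose extreme points depend on $p$ parameters in $[0,1]$. The theorem also determines the pairs of unequal degrees of freedom for which this description persists. Corollary~\ref{cor:1} then gives the maximal correlation of every solution, and classifies the Markov semigroups that have the Laguerre polynomials of matrix argument as eigenfunctions.

Theorem~\ref{thm:2} solves the problem for the GOE. In view of \cite{SarmanovBratoeva}, one might expect $p$ free parameters in $[-1,1]$. This is not so: the parameters must all have the same sign.

In both theorems, the basis is prescribed. For normal vectors, one may ask instead whether every Lancaster distribution, relative to arbitrary orthonormal polynomial bases, is a mixture of normal distributions. Theorem~\ref{thm:3} shows that the answer is negative as soon as both vectors have dimension at least two.

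Several earlier ideas enter the proofs. The necessary conditions are obtained by sending the conditioning variable to infinity, as was done on the line by Sarmanov and Bratoeva \cite{SarmanovBratoeva} and by Tyan and Thomas \cite{TyanThomas}. The extreme Wishart solutions are built from the ${}_0F_1$ density of two diagonal blocks of a Wishart matrix. This density is integrated by two successive applications of Herz's Laplace transform formula \cite{Herz}, as in Genest, Ouimet and Richards \cite{GOR}. Unequal margins are handled by adding an independent summand, a device due to Eagleson \cite{Eagleson}. The counterexample rests on a function that is positive definite on many planes but has no positive definite extension to the whole space; for a classical phenomenon of this kind, see Rudin \cite{Rudin}.

Notation and standard facts are collected in Section~\ref{sec:definitions}. The results are stated in Section~\ref{sec:results}, and their proofs occupy Section~\ref{sec:proofs}. Three technical lemmas are proved in Appendix~\ref{app:lemmas}.

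\section{Definitions}\label{sec:definitions}

Fix $p \in \N$. For a square matrix $M$, let $|M|$ be its determinant and $\etr(M) = \exp(\tr M)$. The Euclidean norm of a vector and the Frobenius norm of a matrix are both written $\|\cdot\|$. The Haar probability measure on the orthogonal group $O(p)$ is written $\rd Q$. Spectra are listed in decreasing order, and a vector $t \in \R^p$ is identified with the diagonal matrix $T = \diag(t)$. Set
\[
\Delta_p^+ = \{t : 1 \geq t_1 \geq \dots \geq t_p \geq 0\}, \quad
\Delta_p^- = \{t : 0 \geq t_1 \geq \dots \geq t_p \geq -1\}.
\]

Throughout, $\kappa = (k_1,\ldots,k_p)$ and $\lambda$ range over the partitions with at most $p$ parts. One writes $|\kappa| = k_1 + \dots + k_p$ and $(a)_\kappa = \prod_{j=1}^p (a - (j-1)/2)_{k_j}$, where $(a)_k$ is the rising factorial. The zonal polynomial $C_\kappa(M)$ is a symmetric polynomial in the eigenvalues of $M$, homogeneous of degree $|\kappa|$, with nonnegative coefficients \cite{James}. The $C_\kappa$ form a basis of the symmetric polynomials in $p$ variables. Put
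\[
\phi_\kappa(M) = C_\kappa(M) / C_\kappa(I_p).
\]

The following facts can be found in Sections~7.2 and~7.3 of \cite{Muirhead}. For all symmetric matrices $T$ and $X$,
\begin{equation}\label{eq:splitting}
\int_{O(p)} C_\kappa(T Q X Q^\top) \rd Q = C_\kappa(T) \, \phi_\kappa(X).
\end{equation}
Taking $X$ of rank one shows that $\phi_{(k)}(T)$ is the average of $(u^\top T u)^k$ over the unit vectors $u \in \R^p$. For $M$ close to zero,
\begin{equation}\label{eq:series}
\etr(M) = \sum_\kappa \frac{C_\kappa(M)}{|\kappa|!}, \quad
|I_p - M|^{-a} = \sum_\kappa (a)_\kappa \frac{C_\kappa(M)}{|\kappa|!}.
\end{equation}
For $a > (p-1)/2$, let ${}_0F_1(a;M) = \sum_\kappa C_\kappa(M) / \{(a)_\kappa |\kappa|!\}$, and consider the measure
\[
m_a(\mathrm{d}X) = |X|^{a - (p+1)/2} \rd X / \Gamma_p(a)
\]
on the cone of positive definite matrices, where $\Gamma_p$ is the multivariate gamma function. Herz's formula states that, for $M$ positive definite and $R$ positive semidefinite,
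\begin{equation}\label{eq:Herz}
\int \etr(-MX) \, {}_0F_1(a; RX) \, m_a(\mathrm{d}X) = |M|^{-a} \etr(R M^{-1}).
\end{equation}

Let $\mathcal{G}_p(a)$ be the probability distribution $\etr(-X) \, m_a(\mathrm{d}X)$. This is the Wishart distribution with $2a$ degrees of freedom and scale matrix $I_p/2$. Gindikin's theorem \cite{Gindikin,PeddadaRichards} asserts that, given $c \geq 0$, there is a positive semidefinite random matrix $\fV$ with Laplace transform $\EE\{\etr(-S\fV)\} = |I_p + S|^{-c}$ if and only if $c$ belongs to
\[
\Lambda_p = \{0, 1/2, 1, \ldots, (p-1)/2\} \cup ((p-1)/2, \infty).
\]

The Laguerre and Hermite polynomials of matrix argument are defined by the following Taylor expansions in the symmetric matrix $Z$:
\begin{align}
|I_p - Z|^{-a} \int_{O(p)} \etr\{-X Q Z (I_p - Z)^{-1} Q^\top\} \rd Q &= \sum_\kappa L_\kappa^a(X) \frac{\phi_\kappa(Z)}{|\kappa|!}, \label{eq:gf.Laguerre} \\
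\etr(-Z^2/2) \int_{O(p)} \etr(X Q Z Q^\top) \rd Q &= \sum_\kappa H_\kappa(X) \frac{\phi_\kappa(Z)}{|\kappa|!}. \label{eq:gf.Hermite}
\end{align}
Both $(-1)^{|\kappa|} L_\kappa^a$ and $H_\kappa$ differ from $C_\kappa$ by a symmetric polynomial of lower degree. The normalized polynomials
\[
\ell_\kappa^a = \{|\kappa|! \, (a)_\kappa \, C_\kappa(I_p)\}^{-1/2} L_\kappa^a, \quad
h_\kappa = \{|\kappa|! \, C_\kappa(I_p)\}^{-1/2} H_\kappa
\]
are orthonormal with respect to $\mathcal{G}_p(a)$ and to the GOE, respectively. Here the GOE has density proportional to $\etr(-X^2/2)$. See \cite{BakerForrester} and Section~7.6 of \cite{Muirhead}, where the Laguerre superscript is $a - (p+1)/2$. As these distributions have exponential moments, each system is complete among the square-integrable functions of the spectrum.

Let $\mathcal{L}_p(a,b)$ be the set of sequences $(\rho_\kappa)$ for which there exist jointly distributed matrices $\fX \sim \mathcal{G}_p(a)$ and $\fY \sim \mathcal{G}_p(b)$ such that, for all $\kappa$ and $\lambda$,
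\begin{equation}\label{eq:def}
\EE\{\ell_\kappa^a(\fX) \, \ell_\lambda^b(\fY)\} = \rho_\kappa \, \delta_{\kappa\lambda}.
\end{equation}
Define $\mathcal{H}_p$ in the same way, with GOE margins and the polynomials $h_\kappa$. In each case, $|\rho_\kappa| \leq 1$, and the sequence determines the joint distribution of the two spectra. Both sets are convex. They are also closed under pointwise limits, because distributions with fixed margins are tight and, here, make every polynomial uniformly integrable.

Finally, let $\bX$ and $\bY$ be standard normal vectors in $\R^n$ and $\R^m$. The $k$th Wiener chaos is the space of polynomials of degree at most $k$ that are orthogonal, for the standard normal distribution, to all polynomials of lower degree. Call the distribution of $(\bX,\bY)$ a \emph{Lancaster coupling} if $\EE\{f(\bX) g(\bY)\} = 0$ whenever $f$ and $g$ belong to chaoses of different orders. A singular value decomposition in each degree then produces orthonormal polynomial bases in which the correlations are diagonal, as in \eqref{eq:Lancaster}. The basic examples are the \emph{Gaussian couplings} $\gamma_A$, under which $(\bX,\bY)$ is jointly normal with $\EE(\bY \bX^\top) = A$. The matrix $A$ can be any contraction of size $m \times n$.

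\section{Results}\label{sec:results}

The first theorem concerns Wishart margins. For $p = 1$ and $a = b$, it reduces to the theorem of Sarmanov and Griffiths.

\begin{theorem}\label{thm:1}
Let $p \in \N$ and $b \geq a > (p-1)/2$.
\begin{enumerate}[\rm(i)]
\item For every $(\rho_\kappa) \in \mathcal{L}_p(a,b)$, there is a unique probability measure $\mu$ on $\Delta_p^+$ such that, for all $\kappa$,
\begin{equation}\label{eq:thm.1}
\rho_\kappa = \left\{\frac{(a)_\kappa}{(b)_\kappa}\right\}^{1/2} \int \phi_\kappa(t) \, \mu(\mathrm{d}t).
\end{equation}
\item If $b - a \in \Lambda_p$, and in particular if $a = b$, then \eqref{eq:thm.1} defines an element of $\mathcal{L}_p(a,b)$ for every probability measure $\mu$ on $\Delta_p^+$. The extreme points of $\mathcal{L}_p(a,b)$ then correspond to the point masses.
\item If $b - a \notin \Lambda_p$, then the point mass at $I_p$ does not define an element of $\mathcal{L}_p(a,b)$.
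\end{enumerate}
\end{theorem}

\begin{remark}
When $b - a \notin \Lambda_p$, the admissible measures $\mu$ form a proper subset of the probability measures on $\Delta_p^+$. This subset is not determined here. The exception never arises when both degrees of freedom are integers.
\end{remark}

Two consequences follow. The second one extends to matrices the description of the Markov semigroups with Laguerre eigenfunctions; see \cite{BakryMazet} for $p = 1$. For $t \in \Delta_p^+$ different from $I_p$, put $\psi_\kappa(t) = \{1 - \phi_\kappa(t)\} / \{1 - \phi_{(1)}(t)\}$, and set $\psi_\kappa(I_p) = |\kappa|$.

\begin{corollary}\label{cor:1}
Let $p \in \N$ and $b \geq a > (p-1)/2$.
\begin{enumerate}[\rm(i)]
\item If $(\fX,\fY)$ satisfies \eqref{eq:def}, then the maximal correlation between the two spectra equals the ordinary correlation between $\tr \fX$ and $\tr \fY$.
\item Real numbers $\theta_\kappa$ satisfy $(e^{-\tau \theta_\kappa}) \in \mathcal{L}_p(a,a)$ for every $\tau > 0$ if and only if there is a finite positive measure $\omega$ on $\Delta_p^+$ such that $\theta_\kappa = \int \psi_\kappa \rd \omega$ for all $\kappa$.
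\end{enumerate}
\end{corollary}

The next theorem concerns the GOE. For $p = 1$, it is the theorem of Sarmanov and Bratoeva. For $p \geq 2$, it excludes every indefinite contraction.

\begin{theorem}\label{thm:2}
Let $p \in \N$. A sequence $(\rho_\kappa)$ belongs to $\mathcal{H}_p$ if and only if there is a probability measure $\mu$ on $\Delta_p^+ \cup \Delta_p^-$, necessarily unique, such that $\rho_\kappa = \int \phi_\kappa \rd \mu$ for all $\kappa$.
\end{theorem}

The proof shows that every element of $\mathcal{H}_p$ is realized by a mixture of jointly normal pairs. The last theorem shows that such a conclusion fails for general bases.

\begin{theorem}\label{thm:3}
Let $n, m \in \N$. Every Lancaster coupling of the standard normal distributions on $\R^n$ and $\R^m$ is a mixture of Gaussian couplings if and only if $\min(n,m) = 1$. For $n = m \geq 2$, there is a counterexample which is exchangeable and has a strictly positive density.
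\end{theorem}

\section{Proofs}\label{sec:proofs}

The results are proved in the order in which they were stated. Lemmas~\ref{lem:1}--\ref{lem:3} are found in Appendix~\ref{app:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
To prove (i), suppose that $(\fX,\fY)$ satisfies \eqref{eq:def}, and put $\sigma_\kappa = \rho_\kappa \{(b)_\kappa/(a)_\kappa\}^{1/2}$. Let $K_x$ be the conditional distribution of the spectrum of $\fY$, given that the spectrum of $\fX$ equals $x$. By completeness, there is a set $\Omega$ of full measure such that, for every $x \in \Omega$, the measure $K_x$ has finite moments and, for all $\kappa$,
\begin{equation}\label{eq:regression}
\int L_\kappa^b \rd K_x = \sigma_\kappa L_\kappa^a(x).
\end{equation}
Expanding $C_\kappa$ in the polynomials $L_\lambda^b$, one deduces that
\[
\int C_\kappa \rd K_x = \sigma_\kappa C_\kappa(x) + R_\kappa(x),
\]
where $R_\kappa$ is a polynomial of degree less than $|\kappa|$.

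The set $\Omega$ is dense in the chamber $\{x_1 \geq \dots \geq x_p \geq 0\}$. Given any $x$ in this chamber, choose $x^{(j)} \in \Omega$ such that $x^{(j)}/j \to x$, and consider the image of $K_{x^{(j)}}$ under $y \mapsto y/j$. By homogeneity, the integral of $C_\kappa$ against this image tends to $\sigma_\kappa C_\kappa(x)$. Lemma~\ref{lem:1} thus provides a probability measure $\nu_x$ on the chamber such that, for all~$\kappa$,
\begin{equation}\label{eq:limit.kernel}
\int C_\kappa \rd \nu_x = \sigma_\kappa C_\kappa(x).
\end{equation}
The measure $\mu = \nu_{(1,\ldots,1)}$ satisfies \eqref{eq:thm.1}. Moreover, if $\rd u$ is the uniform distribution on the unit sphere, then
\[
\iint (u^\top T u)^{2k} \rd u \, \mu(\mathrm{d}t) = \sigma_{(2k)} \leq \{(b)_{2k}/(a)_{2k}\}^{1/2},
\]
and the right-hand side grows at most polynomially in $k$. Hence $|u^\top T u| \leq 1$ almost everywhere, so that $\mu$ is carried by $\Delta_p^+$. It is unique by the Stone--Weierstrass theorem, since symmetric polynomials separate ordered vectors.

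Turning to (ii), recall that $\mathcal{L}_p(a,b)$ is convex and closed. It therefore suffices to treat the point mass at some $t \in \Delta_p^+$ with $t_1 < 1$. Put $A = (I_p - T)^{-1}$ and $D = T^{1/2} A$, and consider the positive measure
\begin{equation}\label{eq:density}
|A|^a \etr\{-A(X + Y)\} \, {}_0F_1(a; DXDY) \, m_a(\mathrm{d}X) \, m_a(\mathrm{d}Y).
\end{equation}
When $2a > 2p - 1$, this is the distribution of the two diagonal blocks of a Wishart matrix of size $2p$; see the proof of Theorem~3.1 of \cite{GOR}. The computation below only requires that $2a > p - 1$.

Let $Z$ and $W$ be symmetric matrices close to zero, and put $S = Z(I_p - Z)^{-1}$ and $U = W(I_p - W)^{-1}$. Applying \eqref{eq:Herz} first in $Y$ and then in $X$, one finds that the integral of $\etr(-SX - UY)$ against \eqref{eq:density} equals
\[
|A|^a \, |A + U|^{-a} \, |A + S - D(A + U)^{-1} D|^{-a}
= |A|^a \begin{vmatrix} A + S & D \\ D & A + U \end{vmatrix}^{-a}.
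\]
To simplify this determinant, set $\Xi = \diag(Z,W)$ and observe that
\[
\begin{bmatrix} A & D \\ D & A \end{bmatrix} = (I_{2p} - J)^{-1}, \quad \text{where} \quad
J = \begin{bmatrix} 0 & T^{1/2} \\ T^{1/2} & 0 \end{bmatrix}.
\]
As $|I_{2p} - J| = |A|^{-1}$, the integral is equal to
\begin{align*}
|I_{2p} + (I_{2p} - J) \, \Xi \, (I_{2p} - \Xi)^{-1}|^{-a}
&= |I_{2p} - \Xi|^a \, |I_{2p} - J \Xi|^{-a} \\
&= |I_p - Z|^a \, |I_p - W|^a \, |I_p - T^{1/2} Z T^{1/2} W|^{-a}.
\end{align*}
In particular, \eqref{eq:density} is the distribution of a random pair $(\fX,\fY_0)$.

Since $b - a \in \Lambda_p$, there is an independent matrix $\fV$ whose Laplace transform at $U$ is $|I_p + U|^{a-b} = |I_p - W|^{b-a}$. With $\fY = \fY_0 + \fV$, one has
\begin{equation}\label{eq:joint.Lt}
|I_p - Z|^{-a} \, |I_p - W|^{-b} \, \EE\{\etr(-S\fX - U\fY)\} = |I_p - T^{1/2} Z T^{1/2} W|^{-a}.
\end{equation}
Taking $W = 0$ and $Z = 0$ in turn shows that $\fX \sim \mathcal{G}_p(a)$ and $\fY \sim \mathcal{G}_p(b)$.

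Now conjugate $Z$ and $W$ in \eqref{eq:joint.Lt} by independent Haar orthogonal matrices, and average. Use \eqref{eq:gf.Laguerre} on the left, where exponential moments allow differentiation under the expectation. On the right, use \eqref{eq:series} and then \eqref{eq:splitting} twice. This gives the identity of Taylor series
\[
\sum_{\kappa,\lambda} \EE\{L_\kappa^a(\fX) L_\lambda^b(\fY)\} \frac{\phi_\kappa(Z) \phi_\lambda(W)}{|\kappa|! \, |\lambda|!}
= \sum_\kappa (a)_\kappa C_\kappa(T) \frac{\phi_\kappa(Z) \phi_\kappa(W)}{|\kappa|!}.
\]
Consequently, $\EE\{L_\kappa^a(\fX) L_\lambda^b(\fY)\} = |\kappa|! \, (a)_\kappa C_\kappa(T) \, \delta_{\kappa\lambda}$. After normalization, this is \eqref{eq:def} with $\rho_\kappa = \{(a)_\kappa/(b)_\kappa\}^{1/2} \phi_\kappa(t)$, as required.

To prove (iii), suppose that the point mass at $I_p$ defines an element of $\mathcal{L}_p(a,b)$. Then \eqref{eq:regression} holds with $\sigma_\kappa = 1$. Let $x \to 0$ in $\Omega$ and apply Lemma~\ref{lem:1}. After a Haar conjugation, one obtains an orthogonally invariant, positive semidefinite random matrix $\fV$ such that $\EE\{L_\kappa^b(\fV)\} = L_\kappa^a(0)$ for all $\kappa$. By \eqref{eq:gf.Laguerre}, this means that
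\[
|I_p - Z|^{-b} \, \EE\{\etr(-S\fV)\} = |I_p - Z|^{-a}
\]
as formal power series, or equivalently that $\EE\{\etr(-S\fV)\} = |I_p + S|^{a-b}$. Taking $S$ scalar shows that $\tr \fV$ has the moments of a gamma distribution. The identity therefore holds for $S$ near zero, and by analytic continuation for every positive definite $S$. Gindikin's theorem now forces $b - a \in \Lambda_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
By \eqref{eq:def} and completeness, the maximal correlation between the spectra is the supremum of $|\rho_\kappa|$ over the nonzero partitions. The correlation between the traces is $\rho_{(1)}$. If $\kappa \neq 0$, then $\phi_\kappa$ is a convex combination of nonconstant monomials, each averaged over the permutations of the variables. On $\Delta_p^+$, every such average lies between $0$ and $(t_1 + \dots + t_p)/p = \phi_{(1)}(t)$. Also, $(a)_\kappa/(b)_\kappa \leq a/b$. Hence \eqref{eq:thm.1} gives $0 \leq \rho_\kappa \leq \rho_{(1)}$, which proves (i).

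For (ii), note that all the partial derivatives of $\phi_\kappa$ at $I_p$ equal $|\kappa|/p$, by symmetry and homogeneity. Since $1 - \phi_{(1)}(t) \geq \|I_p - T\|/p$ on $\Delta_p^+$, the function $\psi_\kappa$ is continuous on that set. Suppose that $(e^{-\tau\theta_\kappa}) \in \mathcal{L}_p(a,a)$ for every $\tau > 0$, let $\mu_\tau$ be the measure given by Theorem~\ref{thm:1}, and put $\omega_\tau = (1 - \phi_{(1)}) \mu_\tau / \tau$. Then
\[
\int \psi_\kappa \rd \omega_\tau = (1 - e^{-\tau\theta_\kappa})/\tau \to \theta_\kappa \quad \text{as } \tau \to 0.
\]
The case $\kappa = (1)$ shows that the total masses remain bounded, and any weak limit point $\omega$ has the required property.

Conversely, $\mathcal{L}_p(a,a)$ is stable under termwise products, as one sees by composing the kernels $K_x$. It therefore contains the Poisson mixture $\exp[-c\{1 - \phi_\kappa(t)\}]$ of the powers of $\phi_\kappa(t)$, for every $c \geq 0$ and $t \in \Delta_p^+$. Products of such sequences cover the measures $\omega$ with finite support not containing $I_p$. The general case follows by taking weak limits.
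\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $t \in \Delta_p^+$ and $\varepsilon \in \{-1,1\}$. Given independent GOE matrices $\fX$ and $\fX'$, define a third GOE matrix by
\[
\fY_{ij} = \varepsilon (t_i t_j)^{1/2} \, \fX_{ij} + (1 - t_i t_j)^{1/2} \, \fX'_{ij}.
\]
For all symmetric matrices $Z$ and $W$, one has
\[
\etr(-Z^2/2 - W^2/2) \, \EE\{\etr(Z\fX + W\fY)\} = \etr(\varepsilon T^{1/2} Z T^{1/2} W).
\]
Averaging as in the proof of Theorem~\ref{thm:1}, with \eqref{eq:gf.Hermite} in place of \eqref{eq:gf.Laguerre}, one obtains $\EE\{h_\kappa(\fX) h_\lambda(\fY)\} = \phi_\kappa(\varepsilon t) \, \delta_{\kappa\lambda}$. As $\mathcal{H}_p$ is convex and closed, the stated condition is sufficient.

Now let $(\rho_\kappa) \in \mathcal{H}_p$. The proof of Theorem~\ref{thm:1}(i) applies with $H_\kappa$ in place of the Laguerre polynomials, with $\sigma_\kappa = \rho_\kappa$, and with the chamber $\{x_1 \geq \dots \geq x_p\}$. It gives measures $\nu_x$ satisfying \eqref{eq:limit.kernel} for every ordered $x \in \R^p$. It also gives a unique probability measure $\mu$ on the ordered vectors of $[-1,1]^p$ such that $\rho_\kappa = \int \phi_\kappa \rd \mu$. It remains to show that no point $t$ of the support of $\mu$ satisfies $t_1 > 0 > t_p$. One may assume that $p \geq 2$.

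Let $X$ be the symmetric matrix whose only nonzero entries are $X_{1p} = X_{p1} = 1$, and let $x$ be its spectrum. Let $\mathfrak{T}$ be a diagonal matrix with distribution $\mu$, let $\mathfrak{Q}$ be an independent Haar orthogonal matrix, and put $\mathfrak{M} = \mathfrak{T} \mathfrak{Q} X \mathfrak{Q}^\top$. By \eqref{eq:splitting} and \eqref{eq:limit.kernel},
\[
\EE\{C_\kappa(\mathfrak{M})\} = \rho_\kappa C_\kappa(x) = \int C_\kappa \rd \nu_x.
\]
Every monomial in the elementary symmetric functions is a linear combination of zonal polynomials. Thus the coefficient vector of the characteristic polynomial of $\mathfrak{M}$ has the same moments as that of $\prod_i (z - y_i)$, where $y \sim \nu_x$. The first vector is real and bounded, so the two have the same distribution. It follows that all the eigenvalues of $\mathfrak{M}$ are real, almost surely.

If $t_1 > 0 > t_p$, however, then $TX$ has the nonreal eigenvalues $\pm (t_1 t_p)^{1/2}$. The matrix $\mathfrak{M}$ then has nonreal eigenvalues whenever $(\mathfrak{T},\mathfrak{Q})$ is close enough to $(T,I_p)$. Hence such a point $t$ cannot lie in the support of $\mu$.
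\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Suppose first that $m = 1$, the case $n = 1$ being symmetric, and let $(\bX,Y)$ be a Lancaster coupling. For every polynomial $f$, the conditional expectation $\EE\{f(\bX) \mid Y = y\}$ agrees almost everywhere with a polynomial of degree at most $\deg f$. Apply Lemma~\ref{lem:1} to the conditional distributions of $\bX/y$, along a sequence $y \to \infty$ that avoids the exceptional null sets of all monomials $f$. This yields a probability measure $\mu$ on $\R^n$. Let $\mathrm{He}_k$ be the monic Hermite polynomial of degree $k$. Identifying leading coefficients, one finds that, for every unit vector $s$,
\[
\int (v^\top s)^k \, \mu(\mathrm{d}v) = \frac{1}{k!} \, \EE\{\mathrm{He}_k(s^\top \bX) \, \mathrm{He}_k(Y)\}.
\]
The right-hand side lies in $[-1,1]$, so $\mu$ is carried by the unit ball. The mixture $\int \gamma_{v^\top} \, \mu(\mathrm{d}v)$ gives each product $\mathrm{He}_j(s^\top x) \mathrm{He}_k(y)$ the same expectation as $(\bX,Y)$ does. These products span all polynomials, and distributions with normal margins are determined by their moments. Hence the coupling equals this mixture.

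Next, let $n = m = 2$. Set
\[
u_0 = (1,1)^\top, \quad u_1 = (1,0)^\top, \quad u_2 = (0,1)^\top, \quad u_3 = (1,-1)^\top,
\]
and define, for $B \in \R^{2 \times 2}$,
\begin{equation}\label{eq:q}
q(B) = 9 \sum_{j=1}^3 \{1 - \cos(u_j^\top B u_j)\} - \{1 - \cos(u_0^\top B u_0)\}.
\end{equation}
The numbers $\beta_j = u_j^\top B u_j / 2$ satisfy $\beta_0 = 2\beta_1 + 2\beta_2 - \beta_3$, whence
\[
|\sin\beta_0| \leq 2 |\sin\beta_1| + 2 |\sin\beta_2| + |\sin\beta_3|.
\]
By the Cauchy--Schwarz inequality, $q \geq 0$ everywhere.

Take the ball $\mathcal{B}$ and the signed density $f$ of Lemma~\ref{lem:2}, and identify $\gamma_A$ with its density when the latter exists. By Lemma~\ref{lem:3}, there is a $\delta > 0$ for which
\[
\pi(x,y) = \int_{\mathcal{B}} \gamma_{\delta B}(x,y) \, f(B) \rd B
\]
is strictly positive on $\R^2 \times \R^2$. The conditions that define a Lancaster coupling are linear, and $f$ has integral one. Thus $\pi$ is the density of a Lancaster coupling. It is exchangeable because $f(B^\top) = f(B)$.

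Suppose that $\pi = \int \gamma_A \, \mu(\mathrm{d}A)$ for a probability measure $\mu$ on the contractions. Comparing moment-generating functions, one has, for all $s, t \in \R^2$,
\[
\int \exp(t^\top A s) \, \mu(\mathrm{d}A) = \int_{\mathcal{B}} \exp(\delta \, t^\top B s) \, f(B) \rd B.
\]
Both sides are entire in $s$, so the identity extends to imaginary $s$. In view of \eqref{eq:q},
\[
0 \leq \int q(A/\delta) \, \mu(\mathrm{d}A) = \int_{\mathcal{B}} q(B) f(B) \rd B < 0,
\]
which is absurd.

For general $n, m \geq 2$, append independent standard normal coordinates to both vectors. The result is again a Lancaster coupling. If it were a mixture of Gaussian couplings, then so would be its projection $\pi$.
\end{proof}

\appendix

\section{Technical lemmas}\label{app:lemmas}

The first lemma is a standard compactness statement.

\begin{lemma}\label{lem:1}
Let $\mathcal{P}$ be the algebra of all polynomials, or of all symmetric polynomials, on $\R^d$. Let $\nu_1, \nu_2, \ldots$ be probability measures with finite moments on a closed set $E \subseteq \R^d$. If $\int f \rd \nu_j$ converges for every $f \in \mathcal{P}$, then there is a probability measure $\nu$ on $E$ such that $\int f \rd \nu = \lim_j \int f \rd \nu_j$ for every $f \in \mathcal{P}$.
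\end{lemma}

\begin{proof}
The integrals of $\|x\|^2$ are bounded, so a subsequence converges weakly to a probability measure $\nu$ on $E$. For $f \in \mathcal{P}$, the integrals of $f^2$ are also bounded, so $f$ is uniformly integrable.
\end{proof}

Call an affine plane in $\R^{2 \times 2}$ \emph{special} if it has the form $\{B : Bs = v\}$ or $\{B : B^\top s = v\}$, with $s, v \in \R^2$ and $\|s\| = 1$. The second lemma constructs a signed density whose averages over special planes are positive, although it gives a negative integral to the nonnegative function $q$ of \eqref{eq:q}.

\begin{lemma}\label{lem:2}
There exist constants $R > R_0 > 0$ and $c > 0$, and a continuous real function $f$ on $\mathcal{B} = \{B \in \R^{2 \times 2} : \|B\| \leq R\}$, invariant under transposition, such that:
\begin{enumerate}[\rm(a)]
\item $\int_{\mathcal{B}} f = 1$ and $\int_{\mathcal{B}} q f < 0$;
\item $f(B) \geq c$ whenever $R_0 \leq \|B\| \leq R$;
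\item $\int_{\Pi \cap \mathcal{B}} f \geq c \, \mathrm{area}(\Pi \cap \mathcal{B})$ for every special plane $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s \in \R^2$, put $w_1(s) = |s_1|$, $w_2(s) = |s_2|$, $w_3(s) = |s_1 + s_2|$ and $w = w_1 + w_2 + w_3$. Define
\[
N(s,t) = \frac{w(s) w(t)}{2} - \sum_{j=1}^3 w_j(s) w_j(t) = \sum_{j=1}^3 \Big\{\frac{w(t)}{2} - w_j(t)\Big\} \, w_j(s).
\]
The coefficients in braces are nonnegative by the triangle inequality, and $N$ is symmetric in $s$ and $t$. Thus, in each variable separately, $N$ is a nonnegative combination of absolute values of linear forms. Moreover,
\[
N(u_1,u_1) = N(u_2,u_2) = N(u_3,u_3) = 0, \quad N(u_0,u_0) = 2.
\]

Let $Q_\alpha$ be the rotation of angle $\alpha$, and let $\chi$ be a smooth probability density supported in $[-\eta,\eta]$, where $\eta > 0$. Put
\[
N_1(s,t) = \iint N(Q_\alpha s, Q_\beta t) \, \chi(\alpha) \chi(\beta) \rd \alpha \rd \beta + \eta \|s\| \|t\|.
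\]
In each variable, $N_1$ is an integral of absolute values of linear forms against a positive measure. Hence $e^{-N_1}$ is, in each variable, the characteristic function of a bivariate Cauchy distribution. As $N_1 \to N$ when $\eta \to 0$, one can fix $\eta$ so that
\begin{equation}\label{eq:violation}
9 \sum_{j=1}^3 \{1 - e^{-N_1(u_j,u_j)}\} - \{1 - e^{-N_1(u_0,u_0)}\} < 0.
\end{equation}

The function $N_1$ is even and homogeneous of degree one in each variable, so it depends only on the matrix $t s^\top$. It is smooth and positive on $\{t s^\top : \|s\| = \|t\| = 1\}$, which is a compact submanifold of the unit sphere of $\R^{2 \times 2}$. Extend it to a smooth, positive, even function on that sphere, and then to a function $N_2$ on $\R^{2 \times 2}$ that is homogeneous of degree one. Let $f_0$ be the inverse Fourier transform of $e^{-N_2}$. It is real and continuous, and for some constant $C$,
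\begin{equation}\label{eq:decay}
|f_0(B)| \leq C (1 + \|B\|)^{-5}.
\end{equation}
Indeed, the derivatives of order $k$ of $e^{-N_2(\xi)} - 1$ are $O(\|\xi\|^{1-k})$ near the origin. A dyadic partition of unity thus writes $e^{-N_2}$ as a Schwartz function plus a sum, over $j \geq 0$, of pieces supported where $\|\xi\|$ is of order $2^{-j}$. Integration by parts bounds the transform of the $j$th piece by a constant times $2^{-5j} (1 + 2^{-j}\|B\|)^{-6}$, and summation gives \eqref{eq:decay}.

In particular, $f_0$ is integrable and
\[
\int \exp(\mathrm{i} \, t^\top B s) \, f_0(B) \rd B = e^{-N_1(s,t)}.
\]
Thus $\int f_0 = 1$, and $\int q f_0 < 0$ by \eqref{eq:violation}. For a unit vector $s$, the integral of $f_0$ over $\{B : Bs = v\}$ is a continuous, integrable function of $v$. Its Fourier transform is the characteristic function $e^{-N_1(s,\cdot)}$, so it is nonnegative. The same argument applies to the other family of planes. Hence $\int_\Pi f_0 \geq 0$ for every special plane $\Pi$.

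Now put
\[
f_1(B) = \{f_0(B) + f_0(B^\top)\}/2 + \varepsilon (1 + \|B\|)^{-9/2}.
\]
As $q$ is bounded and invariant under transposition, one can fix $\varepsilon > 0$ so that $\int q f_1 < 0$. By \eqref{eq:decay}, there is an $R_0$ such that $f_1(B) > 0$ whenever $\|B\| \geq R_0$. Over the special planes that meet the ball of radius $R_0$, the integral of $f_1$ is bounded below by a positive constant. The contribution of $\{\|B\| > R\}$ to these integrals tends to zero uniformly as $R \to \infty$.

Fix $R > R_0$ so large that these integrals remain bounded away from zero when restricted to $\mathcal{B}$, and that $\int_{\mathcal{B}} f_1 > 0 > \int_{\mathcal{B}} q f_1$. Any other special plane meets $\mathcal{B}$ only in the compact shell $\{R_0 \leq \|B\| \leq R\}$, on which $f_1$ has a positive minimum. The function $f = f_1 / \int_{\mathcal{B}} f_1$ therefore has all the stated properties.
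\end{proof}

The third lemma shows that a Gaussian mixture does not detect the negative part of such a density, once the density is scaled down.

\begin{lemma}\label{lem:3}
Let $f$ be a continuous function on $\mathcal{B}$ with properties {\rm(b)} and {\rm(c)} of Lemma~\ref{lem:2}. For every sufficiently small $\delta > 0$, one has $\int_{\mathcal{B}} \gamma_{\delta B}(x,y) f(B) \rd B > 0$ for all $x, y \in \R^2$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under transposition, and $\gamma_A(x,y) = \gamma_{A^\top}(y,x)$. One may thus assume that $\|y\| \leq \|x\|$. Assume also that $\delta R \leq 1/2$. All the smallness conditions imposed on $\delta$ below are independent of $(x,y)$.

Put $r = r(B) = y - \delta B x$. Up to a positive factor that does not depend on $B$, the density $\gamma_{\delta B}(x,y)$ equals
\[
g(B) = |I_2 - \delta^2 B B^\top|^{-1/2} \exp\{-r^\top (I_2 - \delta^2 B B^\top)^{-1} r / 2\}.
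\]
Let $g_0(B) = \exp(-\|r\|^2/2)$. On $\mathcal{B}$, one has
\begin{equation}\label{eq:comparison}
\exp(-\delta^2 R^2 \|r\|^2) \leq g/g_0 \leq 1 + \delta^2 R^2.
\end{equation}
The minimum of $\|r\|$ over $\mathcal{B}$ is $d = \max(\|y\| - \delta R \|x\|, 0)$. Let $B_*$ be a point at which it is attained.

Suppose first that $d \leq \delta^{-3/4}$. The function $g_0$ depends on $B$ only through $Bx$, so (c) and Fubini's theorem give $\int_{\mathcal{B}} f g_0 \geq c \int_{\mathcal{B}} g_0$. The function $V = \|r\|^2/2$ is convex, so that $V(B) - V(B_*) \leq \langle \nabla V(B), B - B_* \rangle$. The vector field $(B - B_*) g_0(B)$ has nonnegative flux out of $\mathcal{B}$, and the divergence theorem in dimension four yields
\[
\int_{\mathcal{B}} \{V - V(B_*)\} \, g_0 \leq 4 \int_{\mathcal{B}} g_0.
\]
By \eqref{eq:comparison}, $|g - g_0| \leq \delta^2 R^2 (1 + \|r\|^2) g_0$. Consequently,
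\[
\int_{\mathcal{B}} f g \geq \big\{c - \delta^2 R^2 (9 + d^2) \max|f|\big\} \int_{\mathcal{B}} g_0,
\]
which is positive for small $\delta$, because $\delta^2 d^2 \leq \delta^{1/2}$.

Suppose next that $d > \delta^{-3/4}$. Then $\|x\| \geq d$ and $\|B_*\| = R$. Put $\eta = R - R_0$. If $\|B\| \leq R_0$, then $\|r\| \geq d + \delta \eta \|x\|$, whence
\[
g(B) \leq 2 \exp\{-(d + \delta \eta \|x\|)^2/2\}.
\]
The set $\mathcal{B}_* = \{B \in \mathcal{B} : \|B - B_*\| \leq \eta/4\}$ lies in the shell where $f \geq c$, and its volume is a positive constant. On this set, $\|r\| \leq d + \delta \eta \|x\|/4$ and $\|r\| \leq 2\|x\|$. For small $\delta$, it follows that $(1 + \delta^2 R^2) \|r\| \leq d + \delta \eta \|x\|/2$, and \eqref{eq:comparison} gives
\[
g(B) \geq \exp\{-(d + \delta \eta \|x\|/2)^2/2\}.
\]
The ratio of the first bound to the second is at most
\[
2 \exp(-\delta \eta d \|x\|/2) \leq 2 \exp(-\eta \delta^{-1/2}/2),
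\]
which tends to zero with $\delta$. For small $\delta$, the contribution of $\mathcal{B}_*$ to $\int_{\mathcal{B}} f g$ thus exceeds the absolute value of the contribution of $\{\|B\| \leq R_0\}$. The remaining contribution is nonnegative by (b), which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakerForrester}
T.~H. Baker and P.~J. Forrester, The Calogero--Sutherland model and generalized classical polynomials, \emph{Comm. Math. Phys.} \textbf{188} (1997), 175--216.

\bibitem{BakryHuet}
D.~Bakry and N.~Huet, The hypergroup property and representation of Markov kernels, in \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. 1934, Springer, 2008, 295--347.

\bibitem{BakryMazet}
D.~Bakry and O.~Mazet, Characterization of Markov semigroups on $\R$ associated to some families of orthogonal polynomials, in \emph{S\'eminaire de Probabilit\'es XXXVII}, Lecture Notes in Math. 1832, Springer, 2003, 60--80.

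\bibitem{BakryZribi}
D.~Bakry and O.~Zribi, Hypergroup properties for the deltoid model, arXiv:1503.07120.

\bibitem{Constantine}
A.~G. Constantine, The distribution of Hotelling's generalized $T_0^2$, \emph{Ann. Math. Statist.} \textbf{37} (1966), 215--225.

\bibitem{DKS}
P.~Diaconis, K.~Khare and L.~Saloff-Coste, Gibbs sampling, exponential families and orthogonal polynomials, \emph{Statist. Sci.} \textbf{23} (2008), 151--178.

\bibitem{Eagleson}
G.~K. Eagleson, Polynomial expansions of bivariate distributions, \emph{Ann. Math. Statist.} \textbf{35} (1964), 1208--1215.

\bibitem{Gasper}
G.~Gasper, Banach algebras for Jacobi series and positivity of a kernel, \emph{Ann. of Math.} \textbf{95} (1972), 261--280.

\bibitem{GOR}
C.~Genest, F.~Ouimet and D.~Richards, An explicit Wishart moment formula for the product of two disjoint principal minors, \emph{Proc. Amer. Math. Soc.} \textbf{153} (2025), 1299--1311.

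\bibitem{Gindikin}
S.~G. Gindikin, Invariant generalized functions in homogeneous domains, \emph{Funct. Anal. Appl.} \textbf{9} (1975), 50--52.

\bibitem{Griffiths69}
R.~C. Griffiths, The canonical correlation coefficients of bivariate gamma distributions, \emph{Ann. Math. Statist.} \textbf{40} (1969), 1401--1408.

\bibitem{Griffiths16}
R.~C. Griffiths, Lancaster distributions and Markov chains with multivariate Poisson--Charlier, Meixner and Hermite--Chebycheff polynomial eigenfunctions, arXiv:1412.3931.

\bibitem{GriffithsSpano}
R.~C. Griffiths and D.~Span\`o, Orthogonal polynomial kernels and canonical correlations for Dirichlet measures, \emph{Bernoulli} \textbf{19} (2013), 548--598.

\bibitem{Herz}
C.~S. Herz, Bessel functions of matrix argument, \emph{Ann. of Math.} \textbf{61} (1955), 474--523.

\bibitem{James}
A.~T. James, Calculation of zonal polynomial coefficients by use of the Laplace--Beltrami operator, \emph{Ann. Math. Statist.} \textbf{39} (1968), 1711--1718.

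\bibitem{Kibble}
W.~F. Kibble, A two-variate gamma type distribution, \emph{Sankhy\=a} \textbf{5} (1941), 137--150.

\bibitem{Koudou}
A.~E. Koudou, Probabilit\'es de Lancaster, \emph{Exposition. Math.} \textbf{14} (1996), 247--275.

\bibitem{KoudouPommeret}
A.~E. Koudou and D.~Pommeret, A construction of Lancaster probabilities with margins in the multidimensional Meixner class, \emph{Aust. N. Z. J. Stat.} \textbf{42} (2000), 59--66.

\bibitem{Lancaster}
H.~O. Lancaster, The structure of bivariate distributions, \emph{Ann. Math. Statist.} \textbf{29} (1958), 719--736.

\bibitem{Letac}
G.~Letac, Comment: Lancaster probabilities and Gibbs sampling, \emph{Statist. Sci.} \textbf{23} (2008), 187--191.

\bibitem{Muirhead}
R.~J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, New York, 1982.

\bibitem{PeddadaRichards}
S.~D. Peddada and D.~St.~P. Richards, Proof of a conjecture of M.~L. Eaton on the characteristic function of the Wishart distribution, \emph{Ann. Probab.} \textbf{19} (1991), 868--874.

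\bibitem{Rudin}
W.~Rudin, The extension problem for positive-definite functions, \emph{Illinois J. Math.} \textbf{7} (1963), 532--539.

\bibitem{Sarmanov}
I.~O. Sarmanov, A generalized symmetric gamma correlation, \emph{Soviet Math. Dokl.} \textbf{9} (1968), 547--550.

\bibitem{SarmanovBratoeva}
O.~V. Sarmanov and Z.~N. Bratoeva, Probabilistic properties of bilinear expansions of Hermite polynomials, \emph{Theory Probab. Appl.} \textbf{12} (1967), 470--481.

\bibitem{TyanThomas}
S.~Tyan and J.~B. Thomas, Characterization of a class of bivariate distribution functions, \emph{J. Multivariate Anal.} \textbf{5} (1975), 227--235.

\end{thebibliography}

\end{document}
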